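\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbS}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Doubly exponential instability of fixed-energy inverse scattering for exponentially decaying potentials}
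\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this work, we find the optimal stability for the recovery of an exponentially decaying potential in $\bbR^d$, $d\ge3$, from its scattering amplitude at one energy. Consider potentials with $m>d/2$ derivatives in $L^2$ that decay at rate $1/\eps$ outside the unit ball. If the amplitude is known up to an error $\delta$, the worst $L^2$ error in the potential is comparable to $\omega^{-m}$, where $\omega(\log\omega)e^{\eps\omega}=\log(1/\delta)$, uniformly as $\eps\to0$. For very thin tails the rate is logarithmic. For every fixed $\eps>0$ it is exactly of order $(\log\log(1/\delta))^{-m}$. In particular, no logarithmic stability estimate holds for exponentially decaying potentials.
\end{abstract}

\section{Introduction}
In this paper, we ask how stably a potential with an exponential tail is determined by scattering data at a single energy. With the energy normalized to one, the wave with incident direction $v\in\bbS^{d-1}$ solves
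\begin{equation}\label{eq:SCH}
(-\Delta+V)\psi=\psi\quad\text{in }\bbR^d,\qquad \psi(x,v)-e^{iv\cdot x}\ \text{ is outgoing}.
\end{equation}
Here $d\ge3$ and $V$ is real. The measurement is the scattering amplitude
\begin{equation}
f_V(v,v')=\int_{\bbR^d}e^{-iv'\cdot x}V(x)\psi(x,v)\,dx,\qquad v,v'\in\bbS^{d-1},
\end{equation}
which is a constant multiple of the far field of $\psi$. The same equation describes acoustic waves of one frequency in a medium with refractive index $1-V$.

Novikov proved that $f_V$ determines $V$ when $V$ is compactly supported \cite{No88} and, in 1994, when $V$ decays exponentially \cite{No94}; see also \cite{ER,UV}. Some strong decay is needed. There are nonzero potentials with $f_V=0$ that decay like $|x|^{-3/2}$ in three dimensions \cite{Sa66}, and Schwartz ones in the plane \cite{GN}.

Stability is well understood for compactly supported potentials. Stefanov \cite{St} showed that an error $\delta$ in the amplitude changes the potential by at most a negative power of $\log(1/\delta)$, and the exponent was improved in \cite{HH,IN}. Isaev \cite{Is} showed that the logarithm cannot be avoided. Without compact support, there are approximate reconstructions whose error vanishes as the energy grows \cite{No05}, and recent results that use multiple wavenumbers \cite{QXZ}. To our knowledge, the stability of the uniqueness theorem of \cite{No94} has remained open. No explicit modulus of continuity was known, and the only lower bound was the single logarithm inherited from compact support.

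We let the potential decay like $e^{-(|x|-1)/\eps}$ outside the unit ball, so that $\eps$ is the thickness of the tail. Two extreme cases guide the analysis. For $\eps=0$ the support is compact and the stability is logarithmic. For fixed $\eps>0$, the Born approximation $f_V(v,v')\approx\widehat V(v'-v)$ asks us to continue $\widehat V$ from a ball along a complex tube of width $1/\eps$. Along a strip, the number of correct digits decays exponentially with the distance \cite{Tr}, and this suggests a double logarithm. The suggestion is not a proof, because the nonlinear terms are far larger than the errors in question and might carry the missing information. Doubly logarithmic upper bounds are known in several inverse problems, and whether their second logarithm is necessary is a recurring question \cite{BILL,BR}.

We prove that here the second logarithm is necessary and sufficient. We also find the sharp exponent and the whole transition between the two cases.

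Our starting point is the work of Zhao and Zhong \cite{ZZ} on radiative transport, which builds on that of Mandache \cite{Ma}; see \cite{KRS} for a general theory. They expand the data in spherical harmonics, show that only few coefficients matter, and compare the size of this reduced data set with the number of distinguishable unknowns. By following a small parameter through the count, they obtain a transition between two kinds of instability. We apply such a count to the part of the potential inside the unit ball. As in the theory of nonlinear widths \cite{DHM}, the Borsuk--Ulam theorem takes the place of the pigeonhole principle. The count produces two potentials whose data differ by an exponentially small amount, even at large complex momenta. The new step is to spend this smallness on a tail which cancels the remaining difference up to a doubly exponentially small error.

Section~\ref{sec:MAIN} states the results and Section~\ref{sec:PRELIM} collects facts on Green's functions. Section~\ref{sec:BASIC} estimates the spherical harmonic coefficients of the data. The lower bound is proved in Section~\ref{sec:INSTAB} and the matching upper bound in Section~\ref{sec:STAB}. Section~\ref{sec:CONCL} concludes, and the Appendix proves two lemmas used in Section~\ref{sec:BASIC}.

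\section{Main results}\label{sec:MAIN}
Fix $d\ge3$, an integer $m>d/2$, and $R,\eps_0>0$. For $\eps>0$ put
\[
\|V\|_{m,\eps}^2=\sum_{k=0}^m\int_{\bbR^d}e^{2(|x|-1)_+/\eps}\,|\nabla^kV|^2\,dx .
\]
Let $\|V\|_{m,0}$ be the $H^m$ norm if $V$ is supported in the closed unit ball, and $\infty$ otherwise. The admissible set and its optimal modulus of continuity are
\[
\begin{aligned}
\cS_\eps&=\{V \text{ real}:\ \|V\|_{m,\eps}\le R\},\\
\Omega_\eps(\delta)&=\sup\{\|V_1-V_2\|_{L^2}:\ V_1,V_2\in\cS_\eps,\ \|f_{V_1}-f_{V_2}\|_\infty\le\delta\}.
\end{aligned}
\]
The sets $\cS_\eps$ are rotation invariant and increase with $\eps$.

\begin{theorem}\label{thm:MAIN}
Let $0<\beta\le R/2$. There are $c,C,\delta_0>0$, depending only on $d,m,R,\eps_0,\beta$, with the following property. Let $0\le\eps\le\eps_0$ and $0<\delta<\delta_0$, and let $\omega>1$ solve
\begin{equation}\label{eq:OMEGA}
\omega\,(\log\omega)\,e^{\eps\omega}=\log(1/\delta).
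\end{equation}
\begin{enumerate}
\item[(i)] For every real radial $V_0$ with $\|V_0\|_{m,\eps}\le R/2$ there are real radial $V_1,V_2$ such that
\begin{equation}
\begin{aligned}
&\|f_{V_1}-f_{V_2}\|_\infty\le\delta,\\
&\|V_1-V_2\|_{L^2}\ge c\,\omega^{-m},\\
&\|V_i-V_0\|_{m,\eps}\le\beta,\qquad i=1,2.
\end{aligned}
\end{equation}
\item[(ii)] If $V_1,V_2\in\cS_\eps$, radial or not, and $\|f_{V_1}-f_{V_2}\|_\infty\le\delta$, then $\|V_1-V_2\|_{L^2}\le C\omega^{-m}$.
\end{enumerate}
In particular $c\,\omega^{-m}\le\Omega_\eps(\delta)\le C\omega^{-m}$.
\end{theorem}

Write $L=\log(1/\delta)$ and $L_*=L/\log L$. The symbol $\asymp$ denotes two-sided bounds with constants independent of $\eps\in[0,\eps_0]$ and of small $\delta$. The size of $\eps L_*$ separates two regimes.

\begin{corollary}\label{cor:LOG}
If the tail is so thin that $\eps L_*\le2$, then
\[
\Omega_\eps(\delta)\asymp\left(\frac{\log\log(1/\delta)}{\log(1/\delta)}\right)^m .
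\]
\end{corollary}

\begin{corollary}\label{cor:LOGLOG}
If $\eps L_*\ge2$, then $\Omega_\eps(\delta)\asymp\big(\eps/\log(\eps L_*)\big)^m$. Hence, for each fixed $\eps>0$ and all sufficiently small $\delta$,
\[
\Omega_\eps(\delta)\asymp\left(\frac{\eps}{\log\log(1/\delta)}\right)^m .
\]
\end{corollary}

\begin{remark}
Since $\eps_0$ is arbitrary, Corollary~\ref{cor:LOGLOG} covers every exponential decay rate. However fast the exponential decay and however large $m$, no bound of the form $\Omega_\eps(\delta)\le C(\log(1/\delta))^{-s}$ with $s>0$ is possible.
\end{remark}

From now on $c,C$ are positive constants that depend only on $d,m,R,\eps_0,\beta$ and may change from line to line. ``Large'' means larger than such a constant. We write $\widehat g(p)=\int e^{-ip\cdot x}g(x)\,dx$ and $\br x=(1+|x|^2)^{1/2}$.

\section{Preliminaries}\label{sec:PRELIM}
This section recalls Faddeev's Green's functions \cite{Fa} in the form that we need. Put $a_0=1/\eps_0$. The Sobolev inequality on the unit half-ball at $x$ that faces away from the origin gives
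\begin{equation}\label{eq:POINT}
|V(x)|\le Ce^{-(|x|-1)_+/\eps},\qquad V\in\cS_\eps .
\end{equation}
By Rellich's theorem, $\cS_{\eps_0}$ is compact in the norm $\sup\br x^2|V|$.

Write $x=(x',z)\in\bbR^{d-1}\times\bbR$. For $\xi\in\bbR^{d-1}$ let $\mu=\sqrt{|\xi|^2-1}$ if $|\xi|\ge1$, and $\mu=-i\sqrt{1-|\xi|^2}$ otherwise. Let $G_0=(-\Delta-1-i0)^{-1}$. The Fourier transform in $x'$ of its kernel is $e^{-\mu|z|}/(2\mu)$. For $\tau>0$, let $G_\tau$ be the convolution operator for which this transform is
\begin{equation}\label{eq:GREEN}
\frac{e^{-\mu|z|}-\mathbf 1_{\{|\xi|^2<1+\tau^2\}}\,e^{\mu z}}{2\mu}.
\end{equation}
Each $G_\tau$ is a right inverse of $-\Delta-1$. For $0<s\le\tau$ we define sets of complex momenta by
\[
\begin{aligned}
\Sigma[s,\tau]&=\{(i\sqrt{1+t^2}\,e,\ t):\ s\le t\le\tau,\ e\in\bbS^{d-2}\},\\
\Sigma[0,\tau]&=\{(i\xi,\mu(\xi)):\ |\xi|^2\le1+\tau^2\}.
\end{aligned}
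\]

\begin{lemma}\label{lem:GREEN}
For $\tau>0$, the operator $e^{-\tau z}G_\tau e^{\tau z}$ maps $L^1_zL^2_{x'}$ to $L^\infty_zL^2_{x'}$ with norm at most $1/(2\tau)$. For $0\le s<\tau$, the kernel of $G_s-G_\tau$ is
\begin{equation}\label{eq:JUMP}
\int_{\Sigma[s,\tau]}e^{\zeta\cdot(x-y)}\,d\lambda(\zeta),\qquad d\lambda=\frac{d\xi}{(2\pi)^{d-1}\,2\mu},
\end{equation}
and the total variation of $\lambda$ on $\Sigma[0,\tau]$ is at most $C(1+\tau)^{d-2}$.
\end{lemma}
\begin{proof}
If $|\xi|^2\ge1+\tau^2$, then $\mu\ge\tau$ and \eqref{eq:GREEN} is at most $e^{\tau z}/(2\tau)$. Otherwise \eqref{eq:GREEN} vanishes for $z<0$, and for $z>0$ its modulus is $|\sinh(\mu z)/\mu|\le\sinh(\tau z)/\tau\le e^{\tau z}/(2\tau)$. Plancherel's theorem in $x'$ gives the first claim. The second is Fourier inversion in \eqref{eq:GREEN}.
\end{proof}

Let $\cE_\tau=e^{\tau z}\br xL^2$, with norm $\|e^{-\tau z}\br x^{-1}u\|_{L^2}$. Other weighted spaces are normed in the same way.

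\begin{lemma}\label{lem:REG}
There is a constant $C_0$ such that, for all $V_1,V_2\in\cS_{\eps_0}$, the bound
\begin{equation}\label{eq:REG}
\|(I+G_\tau V_i)^{-1}\|_{\cE_\tau\to\cE_\tau}\le C_0,\qquad i=1,2,
\end{equation}
holds for $\tau=0$, for all $\tau\ge C_0$, and for at least one $\tau$ in each subinterval of $(0,\infty)$ of length $a_0/40$. Moreover, the solutions of \eqref{eq:SCH} satisfy $|\psi|\le C$ for $V\in\cS_{\eps_0}$.
\end{lemma}
\begin{proof}
The operator $e^{-\tau z}G_\tau e^{\tau z}$ maps $\br x^{-3/4}L^2$ to $\br x^{3/4}L^2$. This follows from Lemma~\ref{lem:GREEN} if $\tau>0$, and is the limiting absorption principle \cite{Ag} if $\tau=0$. By local elliptic regularity $G_\tau V$ is compact on $\cE_\tau$. For large $\tau$ its norm is at most $1/2$.

For $\tau=0$, an element of the kernel of $I+G_0V$ is an outgoing solution of $(-\Delta+V)u=u$. For real $V$ with the decay \eqref{eq:POINT} such a solution is zero \cite{Ag}, so $I+G_0V$ is invertible.

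For $\tau>0$, consider the compact operators $e^{-\tau z}G_\tau Ve^{\tau z}$ on $e^{a_0|x|/2}L^2$. Near a point $s>0$ we use \eqref{eq:JUMP} to write the kernel of $e^{-\tau z}G_\tau e^{\tau z}$ as
\[
e^{-(\tau-s)z}\big(e^{-sz}G_s(x)\big)-c_d\int_s^\tau\!\int_{\bbS^{d-2}}e^{(t-\tau)z+i\sqrt{1+t^2}\,e\cdot x'}(1+t^2)^{\frac{d-3}2}\,de\,dt .
\]
Since $|V|\le Ce^{-a_0|x|}$, this shows that the family extends holomorphically to complex $\tau$ near $s$. By the analytic Fredholm theorem, $I+G_\tau V$ is injective, hence invertible on $\cE_\tau$, for $\tau$ outside a discrete subset of $(0,\infty)$.

Thus each of the finitely many intervals $(ka_0/80,(k+1)a_0/80)$ not covered by the case of large $\tau$ contains a value at which both operators are invertible. The same value works, with a uniform bound, for all nearby pairs. Compactness of $\cS_{\eps_0}^2$ now gives \eqref{eq:REG}, also for $\tau=0$.

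Finally, \eqref{eq:REG} and elliptic regularity give $|\psi|\le C\br x$. We insert this in $\psi=e^{iv\cdot x}-G_0V\psi$ and use $|G_0(x)|\le C(1+|x|^{2-d})$ to get $|\psi|\le C$.
\end{proof}

We call $\tau$ \emph{regular} if \eqref{eq:REG} holds. For regular $\tau$, and for $\zeta,\eta\in\bbC^d$ with real parts close to $\tau e_d$, let $\Phi_i\in e^{\zeta\cdot x}+\cE_\tau$ solve $\Phi_i=e^{\zeta\cdot x}-G_\tau V_i\Phi_i$. The generalized amplitude is
\[
F^i_\tau(\zeta,\eta)=\int e^{-\eta\cdot x}V_i\Phi_i\,dx,\qquad\text{so that}\quad F_0^i(iv,iv')=f_{V_i}(v,v').
\]

\begin{lemma}\label{lem:ID}
Let $\tau$ be zero or large, and let $\Re\zeta=\Re\eta=\tau e_d$. Let $\Phi_2^*\in e^{-\eta\cdot x}+\cE_{-\tau}$ solve the transposed equation $\Phi_2^*=e^{-\eta\cdot x}-G_\tau^tV_2\Phi_2^*$. Then
\[
F_\tau^1(\zeta,\eta)-F_\tau^2(\zeta,\eta)=\int(V_1-V_2)\,\Phi_1\Phi_2^*\,dx .
\]
\end{lemma}
\begin{proof}
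The solution $\Phi_2^*$ exists because $G_\tau^t$ is obtained from $G_\tau$ by the reflection $x\mapsto-x$. Substituting $e^{-\eta\cdot x}=\Phi_2^*+G_\tau^tV_2\Phi_2^*$ in $F^1_\tau$ gives
\[
F_\tau^1=\int V_1\Phi_1\Phi_2^*+\int V_2\Phi_2^*\,(e^{\zeta\cdot x}-\Phi_1).
\]
The case $V_1=V_2$ of this formula shows that $F_\tau^2=\int V_2\Phi_2^*e^{\zeta\cdot x}$.
\end{proof}

\section{The basic estimate}\label{sec:BASIC}
In this section and the next, all potentials are radial, and we identify them with functions of $r=|x|$. We write $\|V\|_1=\int_0^\infty|V(r)|\,dr$ and fix $A\ge1$ such that $\|V\|_1\le A-1$ for all radial $V\in\cS_{\eps_0}$.

For $\ell\ge0$ let $\nu=\ell+d/2-1$ and $j_\ell(r)=\Gamma(d/2)(2/r)^{d/2-1}J_\nu(r)$. Then $j_0(|x|)$ is the mean of $e^{iv\cdot x}$ over $v\in\bbS^{d-1}$. Let $Z_\ell(v\cdot v')$ be the reproducing kernel of the spherical harmonics of degree $\ell$ for the normalized surface measure. We use the classical formulas \cite{Wa}
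\begin{equation}\label{eq:ADD}
e^{irv\cdot v'}=\sum_\ell i^\ell j_\ell(r)Z_\ell(v\cdot v'),\qquad j_0(|sv-tv'|)=\sum_\ell j_\ell(s)j_\ell(t)Z_\ell(v\cdot v'),
\end{equation}
and the bounds $|j_\ell(r)|\le\min(1,r^\ell/\ell!)$ and $|Z_\ell|\le Z_\ell(1)\le2(1+\ell)^{d-2}$ on $[-1,1]$. Laplace's integral gives $|Z_\ell(t)|\le Z_\ell(1)(1+2|t|)^\ell$ for complex $t$. The coefficients of a function $g=\sum g_\ell Z_\ell$ on $[-1,1]$ satisfy $|g_\ell|\le\sup|g|$.

Let $u_\ell^i$ be the solution of
\[
u''+\frac{d-1}ru'-\frac{\ell(\ell+d-2)}{r^2}u+(1-V_i)u=0,\qquad \lim_{r\to0}\frac{u(r)}{j_\ell(r)}=1 .
\]
We measure the difference of the data by the real numbers
\begin{equation}
I_\ell(V_1,V_2)=\int_{\bbR^d}(V_1-V_2)\,u^1_\ell u^2_\ell\,dx=-I_\ell(V_2,V_1).
\end{equation}

\begin{lemma}\label{lem:DATA}
For radial $V_1,V_2\in\cS_{\eps_0}$ we have $\|f_{V_1}-f_{V_2}\|_\infty\le C\big(\sup_\ell|I_\ell|\big)^{c}$.
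\end{lemma}
\begin{proof}
For a radial $V\in\cS_{\eps_0}$, separation of variables gives $\psi(rv',v)=\sum i^\ell c_\ell u_\ell(r)Z_\ell(v\cdot v')$, and $|c_\ell u_\ell|\le C$ by Lemma~\ref{lem:REG}. Hence $f_V=\sum f_\ell Z_\ell(v\cdot v')$ with
\[
|f_\ell|=\Big|\int Vj_\ell\,c_\ell u_\ell\,dx\Big|\le C\int e^{-a_0|x|}\min\Big(1,\frac{|x|^\ell}{\ell!}\Big)dx\le Ce^{-c\ell}.
\]

Next we bound $c_\ell$. Write $u_\ell=\Gamma(d/2)\Gamma(\nu+1)^{-1}(r/2)^\ell y(r)$, so that $y(0)=1$, and put $k^2=1+\sup|V|$. The function $g=-y'/y$ satisfies $g(0)=0$ and
\[
g'=1-V+g^2-(2\nu+1)g/r .
\]
At a point $r\le\nu/k$ where $g=k$, the right side is negative. So $g<k$ and $y\ge e^{-kr}$ on $[0,\nu/k]$. As $\Gamma(\nu+1)\le\Gamma(d/2)\nu^\ell$, we get $u_\ell(\nu/k)\ge(2k)^{-\ell}e^{-\nu}$, and therefore $|c_\ell|\le C^{\ell+1}$.

Lemma~\ref{lem:ID} with $\tau=0$ gives $f^1_\ell-f^2_\ell=c^1_\ell c^2_\ell I_\ell$. Thus
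\[
|f_\ell^1-f_\ell^2|\le\min\big(C^{\ell+1}|I_\ell|,\ Ce^{-c\ell}\big)\le C|I_\ell|^{c'}e^{-c\ell/2}
\]
for a small constant $c'>0$. It remains to multiply by $Z_\ell(1)$ and sum.
\end{proof}

The next lemma writes the numbers $I_\ell$ exactly as the Born data of a function $B$ which decays as fast as $V_1-V_2$. Kernels of the kind used here go back to the Regge--Newton--Sabatier theory \cite{CS,Sa72}. What we need is the weighted bound (a).

\begin{lemma}\label{lem:BORN}
Let $\gamma\ge4A+12$. Let $w$ be a Lipschitz function on $[0,\infty)$ with $w(0)=0$ and $w'\ge\gamma$, and let $X$ be the real space $L^1((0,\infty),e^{w}dr)$. For real radial $V_1,V_2$ with $\|V_i\|_1\le A$ there is a linear operator $\cC(V_1,V_2)$ on $X$, given by a formula independent of $w$, with the following properties. The constants do not depend on $\gamma$ or $w$.
\begin{enumerate}
\item[(a)] $\|\cC(V_1,V_2)\|\le C/\gamma$ and $\|\cC(V_1,V_2)-\cC(V_1',V_2)\|\le(C/\gamma)\|V_1-V_1'\|_1$.
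\item[(b)] If $g$ vanishes for $r>1$, then so does $\cC(V_1,V_2)g$.
\item[(c)] If $V_1,V_2\in\cS_{\eps_0}$ and $q=V_1-V_2\in X$, then $B=q+\cC(V_1,V_2)q$ satisfies
\begin{equation}\label{eq:BORN}
\widehat B(p)=\sum_{\ell\ge0}I_\ell(V_1,V_2)\,Z_\ell\Big(1-\frac{p\cdot p}2\Big),\qquad p\in\bbR^d,\ |p|\le2 .
\end{equation}
In particular $\sup_\ell|I_\ell|\le\sup_{|p|\le2}|\widehat B(p)|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K_i$ be the kernel of Lemma~\ref{lem:A1} for $V_i$, and define measures on $(0,r]$ by
\[
d\fm^i_r(s)=d\delta_r(s)+(s/r)^{d/2-1}K_i(r,s)\,\frac{ds}s ,
\]
where $\delta_r$ is the unit mass at $r$. With the measures $\fn_t$ of Lemma~\ref{lem:A2}, we define $\cC g$ by its action on test functions $\phi$:
\begin{multline}\label{eq:DEFC}
\int_0^\infty(\cC g)\,\phi\,r^{d-1}dr\\
=\int_0^\infty g(r)r^{d-1}\iiint\phi(y\sqrt{st})\,y^{d-1}\,d\fn_{|s-t|}(y)\,d(\fm_r^1\otimes\fm_r^2-\delta_r\otimes\delta_r)(s,t)\,dr .
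\end{multline}
In each term at least one of $s,t$ has a density, so the right side vanishes if $\phi=0$ almost everywhere. Property (b) holds because $y\sqrt{st}\le r$.

\medskip\noindent\textbf{Proof of (a).} Suppose $|\phi(r)|\le r^{1-d}e^{w(r)}$. We have
\[
w(r)-w(y\sqrt{st})\ge\tfrac\gamma2\big((r-s)+(r-t)\big),
\]
and the total variation of $\fn_{|s-t|}$ is at most $e^{2(r-s)}e^{2(r-t)}$. So the right side of \eqref{eq:DEFC} is bounded by
\[
\int_0^\infty|g|e^w\big[(1+\alpha_1)(1+\alpha_2)-1\big]dr,\qquad
\alpha_i(r)=\int_0^re^{(2-\gamma/2)(r-s)}\,|K_i(r,s)|\,\frac{r^{1/2}}{s^{3/2}}\,ds .
\]
Let $\|V\|_1\le A+1$ and $S_V(t)=\int_0^tr|V|\,dr\le(A+1)t$. For any kernel bounded by $S_V(\sqrt{rs})e^{(A+1)(r-s)}$, the corresponding $\alpha(r)$ is at most
\[
\int_0^re^{-\gamma(r-s)/4}\,S_V(\sqrt{rs})\,\frac{r^{1/2}}{s^{3/2}}\,ds .
\]
The range $s\ge r/2$ contributes at most $C/\gamma$. By Fubini's theorem, the range $s\le r/2$ contributes at most
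\[
e^{-\gamma r/8}\int_0^rt|V(t)|\int_{t^2/r}^\infty\frac{r^{1/2}}{s^{3/2}}\,ds\,dt\le2(A+1)\,re^{-\gamma r/8}\le C/\gamma .
\]
Together with \eqref{eq:K}, this shows that $\cC g\in X$ and proves the first bound.

For the second, let $\|V\|_1\le A$ and $\|U\|_1=1$. By \eqref{eq:K} and Cauchy's estimate on the unit circle, the derivative of $t\mapsto K_{V+tU}(r,s)$ at $t=0$ is bounded by $S_{|V|+|U|}(\sqrt{rs})e^{(A+1)(r-s)}$. The estimate for $\alpha$ therefore applies to this derivative. We then integrate along the segment from $V_1'$ to $V_1$.

\medskip\noindent\textbf{Proof of (c).} Take $\phi(r)=j_0(r|p|)$ in \eqref{eq:DEFC}. Lemma~\ref{lem:A2} gives
\[
\widehat B(p)=\int_{\bbR^d}q(x)\iint j_0\Big(\sqrt{(s-t)^2+st|p|^2}\Big)\,d\fm^1_{|x|}(s)\,d\fm^2_{|x|}(t)\,dx .
\]
If $p=v-v'$ with unit vectors $v,v'$, the square root equals $|sv-tv'|$. We expand by \eqref{eq:ADD} and use $\int j_\ell\,d\fm^i_r=u^i_\ell(r)$, which is Lemma~\ref{lem:A1}. The sum may be integrated termwise, because $\sum_\ell|j_\ell(s)j_\ell(t)|Z_\ell(1)\le1$, the total variation of $\fm^i_r$ is at most $1+2Are^{Ar}$, and $\gamma>2A$.
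\end{proof}

When the two potentials agree outside the unit ball, only the first few coefficients matter.

\begin{lemma}\label{lem:BASIC}
Let $V_1,V_2\in\cS_{\eps_0}$ be radial and equal for $r>1$. Then $|I_\ell|\le C/(\ell!)^2$, and $\widehat B$ is entire with $|\widehat B(p)|\le Ce^{|\Im p|}$. If in addition $M$ is large and $I_\ell=0$ for all $\ell<M$, then
\begin{equation}\label{eq:BASIC}
\sup_\ell|I_\ell|\le M^{-M},\qquad|\widehat B(p)|\le e^{-M}\quad\text{for }p\in\bbC^d,\ |p|\le M/10 .
\end{equation}
\end{lemma}
\begin{proof}
For $r\le1$ the measures $\fm_r^i$ have bounded variation, so $|u^i_\ell(r)|\le C/\ell!$. This bounds $I_\ell$. By Lemma~\ref{lem:BORN} with $w=(4A+12)r$, the function $B$ is supported in the unit ball and bounded in $L^1$. This bounds $\widehat B$. Both sides of \eqref{eq:BORN} are now entire, so they agree on $\bbC^d$. For $\ell\ge M$ we have $\ell!\ge(M/e)^\ell$, and hence
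\[
|\widehat B(p)|\le C\sum_{\ell\ge M}\Big(\frac{2e^2(3+|p|^2)}{M^2}\Big)^\ell\le C\sum_{\ell\ge M}5^{-\ell}\le e^{-M}
\]
when $|p|\le M/10$.
\end{proof}

\section{The instability estimate}\label{sec:INSTAB}
We prove part (i) of Theorem~\ref{thm:MAIN} in three steps: a count, a linear filter, and a nonlinear correction. The count compares $M+1$ free parameters with $M$ coefficients of the data.

\begin{lemma}\label{lem:COUNT}
For every integer $M\ge1$ there is a real radial $W\in C_c^\infty(\{1/2<|x|<1\})$ such that $\|W\|_{H^m}\le\beta/2$, $\|W\|_{L^2}=\theta:=cM^{-m}$, and
\[
I_\ell(V_0+W,V_0-W)=0,\qquad 0\le\ell<M .
\]
\end{lemma}
\begin{proof}
Fix a nonzero real $\chi\in C_c^\infty(0,1)$. Let $E$ be the real span of the functions
\[
\chi\big(2(M+1)(|x|-\tfrac12)-k\big),\qquad 0\le k\le M .
\]
Their supports are disjoint, so $\|W\|_{H^m}\le CM^m\|W\|_{L^2}$ on $E$. For small $c$, the sphere $\{W\in E:\|W\|_{L^2}=\theta\}$ therefore lies in the $H^m$ ball of radius $\beta/2$. This sphere has dimension $M$, and $W\mapsto(I_\ell(V_0+W,V_0-W))_{\ell<M}$ is a continuous odd map from it to $\bbR^M$. By the Borsuk--Ulam theorem, such a map has a zero.
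\end{proof}

From now on $M$ is large, and
\[
U_1=V_0+W,\qquad U_2=V_0-W,\qquad q=2W,\qquad B=q+\cC(U_1,U_2)q .
\]
Then \eqref{eq:BASIC} holds. The next lemma finds an exponentially small function whose Fourier transform on $|p|\le2$ is extremely close to that of $B$.

\begin{lemma}\label{lem:FILTER}
There is a constant $C_1$ with the following property. Let $b\ge2$ and $M\ge C_1b$, and let $N$ be an integer with $1\le N\le e^{M/(400b)}$. Then there is a real radial function $B^\flat$ such that
\[
|B^\flat(x)|\le e^{-M/200}e^{-2b|x|},\qquad\sup_{p\in\bbR^d,\,|p|\le2}|\widehat B(p)-\widehat{B^\flat}(p)|\le b^{-bN}.
\]
\end{lemma}
\begin{proof}
Let $n=\lceil b\rceil\le2b$. We use the maximally flat polynomial of wavelet theory \cite{Da},
\[
Q(t)=(1-t)^n\sum_{k<n}\binom{n+k-1}kt^k ,\qquad Q(t)+Q(1-t)=1 .
\]
The binomial coefficients add up to at most $4^n$. So, for complex $|t|\le1$,
\begin{equation}\label{eq:FLAT}
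|Q(t)|\le4^n|1-t|^n\le8^n,\qquad|1-Q(t)|\le8^n|t|^n .
\end{equation}
Define
\[
\widehat{B^\flat}(p)=\widehat B(p)\,Q(t(p)),\qquad t(p)=\tanh^{2N}\Big(\frac{\sqrt{p\cdot p}}{4b}\Big).
\]
For real $|p|\le2$ we have $|t(p)|\le(2b)^{-2N}$ and $|\widehat B(p)|\le1$. Then \eqref{eq:FLAT} gives the second claim.

For the first, let $p=p_1+ip_2$ with $|p_2|\le2b$. Then $|\Im\sqrt{p\cdot p}|\le|p_2|$ and $|\Re\sqrt{p\cdot p}|\ge|p_1|-|p_2|$. In the strip $|\Im y|\le\pi/4$ one has $|\tanh y|\le1$ and $|1-\tanh^2y|\le4e^{-2|\Re y|}$. Since $\tanh^2$ is even, $t(p)$ is holomorphic near the tube $|p_2|\le2b$. In this tube
\[
|t(p)|\le1,\qquad|1-t(p)|\le4N\exp\Big(-\frac{|p_1|-2b}{2b}\Big).
\]
If $|p_1|\le M/20$, then $|p|\le M/10$ and $|\widehat{B^\flat}(p)|\le8^ne^{-M}$ by \eqref{eq:BASIC}. If $|p_1|\ge M/20$, then
\[
|\widehat{B^\flat}(p)|\le e^{Cb}N^{2b}e^{-|p_1|/2}\le e^{Cb}\,e^{M/200-M/80}\,e^{-|p_1|/4}.
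\]
For large $C_1$ these bounds give $\int|\widehat{B^\flat}(p_1+ip_2)|\,dp_1\le e^{-M/200}$. We conclude by moving the Fourier inversion integral to $p_2=2bx/|x|$.
\end{proof}

We now add a tail to $U_1$ whose effect on the data is to subtract $B^\flat$. For $\eps>0$ put
\[
w(r)=\gamma r+\frac{(r-1)_+}\eps,\qquad b=\gamma+\frac1\eps,\qquad X=L^1((0,\infty),e^wdr),
\]
so that $\gamma\le w'\le b$. The constant $\gamma$ is fixed in the following proof.

\begin{lemma}\label{lem:CORR}
Let $M$ be large, let $\rho\ge b$, and let $B^\flat\in X$ satisfy $\|B^\flat\|_X\le e^{-M/200}$. Then there is a smooth real radial $h\in X$ with $\|h\|_X\le1/2$ such that $\widetilde B=(q+h)+\cC(U_1+h,U_2)(q+h)$ satisfies
\[
\|h\|_{m,\eps}\le C\rho^{d+m}e^{-M/200},\qquad\sup_{|p|\le2}\big|(\widetilde B-B+B^\flat)^\wedge(p)\big|\le Ce^{-c(\rho/b)^2}.
\]
\end{lemma}
\begin{proof}
Fix a real radial Schwartz function $\varphi$ with $\widehat\varphi=1$ on the unit ball. Let $P$ be convolution on $\bbR^d$ with
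\[
k(x)=\rho^d\varphi(\rho x)\,e^{-b^2|x|^2}.
\]

We need three bounds on $P$. First, $|k(x)|e^{b|x|}\le C\rho^d(1+\rho|x|)^{-d-1}$, and the convolution of the right side with $|x|^{1-d}$ is at most $C|x|^{1-d}$. Up to a constant factor, $\|g\|_X=\int_{\bbR^d}|g|\,|x|^{1-d}e^{w(|x|)}dx$. Since $w$ is $b$-Lipschitz, we obtain
\begin{equation}\label{eq:P1}
\|P\|_{X\to X}\le A_0,
\end{equation}
where $A_0\ge1$ depends only on $d$. Second, $|\partial^\alpha k|\le C\rho^{d+m}e^{-2b|x|}$ for $|\alpha|\le m$. Hence $|\partial^\alpha Pg(x)|\le C\rho^{d+m}\br x^{d-1}e^{-w(|x|)}\|g\|_X$, and
\begin{equation}\label{eq:P2}
\|Pg\|_{m,\eps}\le C\rho^{d+m}\|g\|_X .
\end{equation}
Third, $\widehat k(p)$ is the expectation of $\widehat\varphi((p+\sqrt2\,bY)/\rho)$ for a standard Gaussian vector $Y$. As $\rho\ge4$,
\begin{equation}\label{eq:P3}
|\widehat k(p)-1|\le C\,\mathrm{Prob}\big(\sqrt2\,b|Y|>\rho/2\big)\le Ce^{-c(\rho/b)^2},\qquad|p|\le2 .
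\end{equation}

For $\|h\|_X\le1/2$ we have $\|U_1+h\|_1\le A$, and we may define
\[
E(h)=\cC(U_1+h,U_2)(q+h)-\cC(U_1,U_2)q ,\qquad\text{so that}\quad\widetilde B=B+h+E(h).
\]
Then $E(0)=0$ and
\[
E(h)-E(h')=\cC(U_1+h,U_2)(h-h')+\big[\cC(U_1+h,U_2)-\cC(U_1+h',U_2)\big](q+h').
\]
If $\|q\|_X\le1/2$, Lemma~\ref{lem:BORN}(a) shows that $E$ has Lipschitz constant $C/\gamma$. We fix $\gamma\ge4A+12$ so that this is at most $1/(2A_0)$. Since $q$ is supported in the unit ball, $\|q\|_X\le Ce^\gamma\theta$, which is indeed at most $1/2$ for large $M$.

By \eqref{eq:P1}, the map $g\mapsto-B^\flat-E(Pg)$ is a contraction of the ball $\|g\|_X\le2e^{-M/200}$. Let $g$ be its fixed point and set $h=Pg$. Then
\[
\widetilde B-B+B^\flat=Pg-g .
\]
The two claims follow from \eqref{eq:P2}, \eqref{eq:P3} and $|\widehat g|\le C\|g\|_X$.
\end{proof}

Write $\Psi(t)=t(\log t)e^{\eps t}$, so that \eqref{eq:OMEGA} reads $\Psi(\omega)=L$. We have $\Psi(st)\ge s\Psi(t)$ for $s,t\ge1$. Also $\omega\to\infty$ as $\delta\to0$, uniformly in $\eps\le\eps_0$.

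\begin{proof}[Proof of Theorem~\ref{thm:MAIN}(i)]
We claim that for each large $M$ there are real radial $V_1,V_2$ with
\begin{equation}\label{eq:CLAIM}
\|V_i-V_0\|_{m,\eps}\le\beta,\qquad\|V_1-V_2\|_{L^2}\ge\theta,\qquad\sup_\ell|I_\ell(V_1,V_2)|\le Ce^{-c\Psi(cM)} .
\end{equation}
Given the claim, Lemma~\ref{lem:DATA} yields $\|f_{V_1}-f_{V_2}\|_\infty\le Ce^{-c\Psi(cM)}$. This is at most $\delta$ if $M=\lceil C'\omega\rceil$ with a large constant $C'$. Then $\theta\ge c\,\omega^{-m}$, as required.

Suppose first that $\eps=0$ or $M\le C_1b$. Then $\eps M\le C_1(1+\eps_0\gamma)$, so $\Psi(M)\le CM\log M$. By \eqref{eq:BASIC}, the pair $V_i=U_i$ satisfies \eqref{eq:CLAIM}.

Suppose now that $\eps>0$ and $M>C_1b$. Choose
\[
\kappa=\frac1{800(d+m)},\qquad N=\lfloor e^{\kappa M/b}\rfloor,\qquad\rho=b^2N\le M^2e^{\kappa M}.
\]
Lemma~\ref{lem:FILTER} provides $B^\flat$, and $\|B^\flat\|_X\le e^{-M/200}$ because $w(r)\le br$. Let $h$ be given by Lemma~\ref{lem:CORR}, and set $V_1=U_1+h$ and $V_2=U_2$. The smallness obtained from the count pays for the large frequency $\rho$:
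\[
\|h\|_{m,\eps}\le CM^{2(d+m)}e^{M/800-M/200}\le e^{-M/400}.
\]
This gives the first two bounds in \eqref{eq:CLAIM}, and in particular $V_1\in\cS_\eps$. Lemma~\ref{lem:BORN}(c), applied to $\widetilde B$, gives
\[
\sup_\ell|I_\ell(V_1,V_2)|\le b^{-bN}+Ce^{-cb^2N^2}\le Ce^{-cNb\log b}.
\]
Finally put $y=M/b\ge1$, so that $\eps M\le(1+\eps_0\gamma)y$. For a small constant $c$,
\[
\Psi(cM)\le by\,(\log b+\log y)\,e^{\kappa y/2}\le C\,b(\log b)\,e^{\kappa y}\le CNb\log b .
\]
This proves \eqref{eq:CLAIM}.
\end{proof}

\section{The stability estimate}\label{sec:STAB}
We now prove part (ii). Let $V_1,V_2\in\cS_\eps$ satisfy $\|f_{V_1}-f_{V_2}\|_\infty\le\delta$, and put $D_\tau=F_\tau^1-F_\tau^2$. The uniqueness proofs in \cite{No94,ER,UV} continue the data analytically to large $\tau$. We make this quantitative by alternating two operations: continuation in the momenta with the Green's function held fixed, and a change of the Green's function.

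\begin{lemma}\label{lem:CONT}
For every large $\Lambda$ there is $\tau\in[\Lambda,2\Lambda]$ such that
\[
|D_\tau(\zeta,\eta)|\le\exp\Big(C\Lambda-c\,e^{-C\eps\Lambda}\frac{L}{\log\Lambda}\Big),\qquad\zeta,\eta\in\Sigma[\tau,\tau].
\]
\end{lemma}
\begin{proof}
Put $a=\min(1/\eps,\Lambda)\ge a_0$. In this proof $\Theta$ stands for $e^{C\Lambda}$, with a constant $C$ that may increase finitely many times. For $\tau\ge0$ let
\[
\cX_\tau=e^{\tau z+a|x|/2}L^2,\quad\cY_\tau=e^{\tau z-a|x|/2}L^2,\quad\cU_\tau=\{\zeta\in\bbC^d:|\Re\zeta-\tau e_d|\le a/4\}.
\]
By \eqref{eq:POINT}, multiplication by $V_i$ maps $\cX_\tau$ to $\cY_\tau$ with norm at most $Ce^a$. Let $s$ be regular with $|s-\tau|\le a/4$. Then $G_s$ maps $\cY_\tau$ to $\cE_s\subset\cX_\tau$. The norms are uniformly bounded if $s=0$ or $s\ge a_0/40$, and only such $s$ will occur. The inverse of $I+G_sV_i$ on $\cX_\tau$ is $I-(I+G_sV_i)^{-1}G_sV_i$, where the last inverse acts on $\cE_s$. Hence
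\[
T_s^i=V_i(I+G_sV_i)^{-1}:\cX_\tau\to\cY_\tau
\]
has norm at most $\Theta$. It follows that $F^i_s(\zeta,\eta)=\int e^{-\eta\cdot x}\,T_s^ie^{\zeta\cdot x}\,dx$ is holomorphic near $\cU_\tau\times\cU_\tau$ and bounded by $\Theta$ on that set.

\medskip\noindent\textbf{Change of Green's function.} Let $s\le s'\le s+a/4$ be regular and let $H=G_s-G_{s'}$. The resolvent identity gives $T^i_{s'}=T^i_s(I+HT^i_{s'})=(I+T^i_{s'}H)T_s^i$. Consequently
\[
T^1_{s'}-T^2_{s'}=(I+T^2_{s'}H)(T_s^1-T_s^2)(I+HT_{s'}^1).
\]
We insert \eqref{eq:JUMP} for $H$. For every set $Z$ with $\Sigma[s,s']\subset Z\subset\cU_s$, and for $s'\le2\Lambda$, we obtain
\begin{equation}\label{eq:CHANGE}
\sup_{Z\times Z}|D_{s'}|\le\Theta\sup_{Z\times Z}|D_s| .
\end{equation}
Put $\sigma=a/40$. By Lemma~\ref{lem:REG} we can choose a regular $\tau_n\in[(n+3)\sigma,(n+4)\sigma]$ for each $n\ge1$. Define
\[
\Sigma_n=\Sigma[(n+2)\sigma,(n+4)\sigma],\qquad E_n=\sup_{\Sigma_n\times\Sigma_n}|D_{\tau_n}| .
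\]

\medskip\noindent\textbf{Estimate of $E_1$.} For $e\in\bbS^{d-2}$ and $t\in\bbC$ let $\zeta_e(t)=i(e\cos t,\sin t)$. Then $|\Re\zeta_e(t)|=\sinh|\Im t|$. Define $\alpha_0<\alpha_1$ by $\sinh\alpha_0=a/8$ and $\sinh\alpha_1=a/4$. Any two points of $\Sigma[0,5\sigma]$ have the form $\zeta_e(t-i\alpha)$ and $\zeta_{e'}(t'-i\alpha')$, with $t,t'$ real and $0\le\alpha,\alpha'\le\alpha_0$. The function
\[
y\mapsto D_0\big(\zeta_e(t+\alpha y),\ \zeta_{e'}(t'+\alpha'y)\big)
\]
is holomorphic and bounded by $\Theta$ for $|\Im y|\le\alpha_1/\alpha_0$. For real $y$ it is a difference of scattering amplitudes, so it is bounded by $\delta$. The three lines theorem bounds its value at $y=-i$ by $\Theta\delta^{1-\alpha_0/\alpha_1}$. Since $a_0\le a\le\Lambda$, we have $1-\alpha_0/\alpha_1\ge c/\log\Lambda$. Now \eqref{eq:CHANGE} with $s=0$, $s'=\tau_1$ and $Z=\Sigma[0,5\sigma]$ gives
\begin{equation}\label{eq:E1}
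E_1\le\Theta\,\delta^{c/\log\Lambda}.
\end{equation}

\medskip\noindent\textbf{Estimate of $E_{n+1}$.} Let $t$ range over the disc $|t-(n+3)\sigma|<3\sigma$, which lies in $\Re t>0$. There $\zeta=(i\sqrt{1+t^2}\,e,t)$ is holomorphic in $t$. Because $|\Im\sqrt{1+t^2}|\le|\Im t|$,
\[
|\Re\zeta-\tau_ne_d|\le|t-\tau_n|\le4\sigma\le a/4 .
\]
For fixed $e,e'$, the function $D_{\tau_n}$ is therefore holomorphic and bounded by $\Theta$ on the product of two such discs. It is bounded by $E_n$ when both variables lie in $[(n+2)\sigma,(n+4)\sigma]$. We apply the two-constants theorem in each variable. The configuration is the same for all $n$ and $\sigma$ up to similarity, so $|D_{\tau_n}|\le\Theta E_n^{\vartheta}$ on $\Sigma_{n+1}\times\Sigma_{n+1}$, with an absolute constant $\vartheta\in(0,1)$. Since $\Sigma[\tau_n,\tau_{n+1}]\subset\Sigma_{n+1}\subset\cU_{\tau_n}$, the bound \eqref{eq:CHANGE} gives
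\[
E_{n+1}\le\Theta E_n^\vartheta\qquad\text{as long as }\tau_{n+1}\le2\Lambda .
\]

Take $n=\lceil\Lambda/\sigma\rceil$. Then $\tau_n\in[\Lambda,2\Lambda]$ and $n\le41(1+\eps\Lambda)$. Iterating from \eqref{eq:E1}, we get $E_n\le\Theta^{1/(1-\vartheta)}\delta^{c\vartheta^{n}/\log\Lambda}$. This proves the lemma with $\tau=\tau_n$.
\end{proof}

The last step uses complex geometrical optics solutions \cite{SU}. As in \cite{No11}, the remainder is bounded in terms of the unknown difference and then absorbed.

\begin{proof}[Proof of Theorem~\ref{thm:MAIN}(ii)]
Let $\Lambda=\omega/C'$ with a large constant $C'$. For small $\delta_0$ the number $\Lambda$ is large, and
\[
L=\Psi(C'\Lambda)\ge C'\Lambda(\log\Lambda)e^{C'\eps\Lambda}.
\]
So the bound in Lemma~\ref{lem:CONT} is at most $e^{-\Lambda}$.

Put $q=V_1-V_2$ and fix $p\in\bbR^d$ with $|p|\le\Lambda$. Our hypotheses are rotation invariant, so we may assume $p\cdot e_d=0$. Let $\tau$ be given by Lemma~\ref{lem:CONT}. Since $d\ge3$, there are $\zeta,\eta\in\Sigma[\tau,\tau]$ with $\zeta-\eta=-ip$. Write the solutions in Lemma~\ref{lem:ID} as $\Phi_1=e^{\zeta\cdot x}(1+r_1)$ and $\Phi_2^*=e^{-\eta\cdot x}(1+r_2)$. Then
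\[
r_1=-e^{-\zeta\cdot x}G_\tau e^{\zeta\cdot x}\,(V_1+V_1r_1).
\]
The operator $e^{-\zeta\cdot x}G_\tau e^{\zeta\cdot x}$ is a convolution, so it commutes with derivatives. By Lemma~\ref{lem:GREEN} it maps $\br z^{-1}H^m$ to $\br zH^m$ with norm at most $C/\tau$. The space $H^m$ is an algebra and $\|\br z^2V_1\|_{H^m}\le C$. A Neumann series therefore gives $\|\br z^{-1}r_1\|_{H^m}\le C/\Lambda$, and the same bound holds for $r_2$. Hence
\[
\|\br x^{-2}(r_1+r_2+r_1r_2)\|_{H^m}\le C/\Lambda .
\]

Let $g=\br x^2q$. Lemma~\ref{lem:ID} and the Cauchy--Schwarz inequality on the Fourier side give
\[
|\widehat q(p)|\le e^{-\Lambda}+\frac C\Lambda\Big(\int_{\bbR^d}|\widehat g(p-y)|^2\br y^{-2m}\,dy\Big)^{1/2},\qquad|p|\le\Lambda .
\]
We take the $L^2$ norm over $|p|\le\Lambda$ and use $2m>d$. For $|p|>\Lambda$ we use the $H^m$ bound on $q$. The result is
\[
\|q\|_{L^2}\le C\Lambda^{d/2}e^{-\Lambda}+C\Lambda^{-1}\|g\|_{L^2}+C\Lambda^{-m}.
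\]
Splitting at $|x|=\Lambda^{1/4}$ and using \eqref{eq:POINT}, we find $\|g\|_{L^2}\le2\Lambda^{1/2}\|q\|_{L^2}+C\Lambda^{-m}$. For large $\Lambda$ the term containing $\|q\|_{L^2}$ can be absorbed on the left. Thus $\|q\|_{L^2}\le C\Lambda^{-m}\le C\omega^{-m}$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:LOG} and~\ref{cor:LOGLOG}]
Let $y=\eps L_*$ and $\omega_*=L_*\log(1+y)/y$, with $\omega_*=L_*$ if $y=0$. For small $\delta$ the number $\omega_*$ is large. The elementary bounds $y/(1+y)\le\log(1+y)\le y/\sqrt{1+y}$ give
\[
\frac{L_*}{1+y}\le\omega_*\le\frac{L_*}{\sqrt{1+y}} .
\]
Since $e^{\eps\omega_*}=1+y$, the upper bound gives $\Psi(\omega_*/2)\le L_*\log L=L$. The lower bound gives $\log L_*\le\log\omega_*+y\le(1+y)\log\omega_*$, and so
\[
\Psi(2\omega_*)\ge2L_*(1+y)\log\omega_*\ge2L_*\log L_*\ge L .
\]
Thus $\omega_*/2\le\omega\le2\omega_*$. Finally, $\omega_*\asymp L_*$ for $y\le2$, and $\omega_*\asymp\eps^{-1}\log y$ for $y\ge2$.
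\end{proof}

\section{Conclusion}\label{sec:CONCL}
We have determined, up to constant factors, the modulus of continuity of fixed-energy inverse scattering for exponentially decaying potentials in dimension $d\ge3$. As long as the resolved length $1/\omega$ exceeds the thickness $\eps$ of the tail, the potential behaves as if it had compact support, and counting spherical harmonic coefficients gives the sharp rate. At finer lengths a very small tail can cancel the signal of the interior, and the rate becomes doubly logarithmic.

The unstable pairs exist near every radial potential. We do not know whether they exist near every nonradial one. The cases $d=2$ and $m\le d/2$ are not treated, and the constants are not explicit because of the compactness argument in Lemma~\ref{lem:REG}.

\appendix
\section{Appendix}
We prove here the two lemmas used in Section~\ref{sec:BASIC}. The first is a version of the classical fixed-energy transformation operator \cite{CS}. The second is a limiting case of Sonine's second finite integral \cite{Wa}.

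\begin{lemma}\label{lem:A1}
For complex $V\in L^1(0,\infty)$ let $S_V(t)=\int_0^tr|V(r)|\,dr$. There is a continuous kernel $K_V(r,s)$, $0<s\le r$, which is real for real $V$ and satisfies
\begin{equation}\label{eq:K}
|K_V(r,s)|\le S_V(\sqrt{rs})\,e^{\|V\|_1(r-s)} .
\end{equation}
For fixed $r,s$ it is an entire function of $V\in L^1$. If $V$ is also bounded, then for every $\ell$
\begin{equation}\label{eq:TRANS}
u_\ell(r)=j_\ell(r)+\int_0^r(s/r)^{d/2-1}K_V(r,s)\,j_\ell(s)\,\frac{ds}s .
\end{equation}
\end{lemma}
\begin{proof}
In this proof $x=\log r$, $y=\log s$, $\xi=(x+y)/2$, $\eta=(x-y)/2$ and $Q(x)=e^{2x}V(e^x)$. For $\xi'\le\xi$ and $0\le\eta'\le\eta$ let
\[
\cR(\xi,\eta;\xi',\eta')=J_0\Big(\sqrt{2(e^{2\xi}-e^{2\xi'})(\cosh2\eta-\cosh2\eta')}\Big).
\]
Then $|\cR|\le1$ and $\partial_\xi\partial_\eta\cR+2e^{2\xi}\sinh(2\eta)\cR=0$. Also $\cR=1$ when $\xi'=\xi$ or $\eta'=\eta$. We define $K$ by iterating the Volterra equation
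\begin{multline*}
K(\xi,\eta)=\frac12\int_{-\infty}^\xi\cR(\xi,\eta;\xi',0)\,Q(\xi')\,d\xi'\\
+\int_{-\infty}^\xi\!\int_0^\eta\cR(\xi,\eta;\xi',\eta')\,Q(\xi'+\eta')K(\xi',\eta')\,d\eta'd\xi' .
\end{multline*}
The $n$th term of the resulting series is homogeneous of degree $n+1$ in $V$. By induction it is bounded by $\frac12S_V(e^\xi)\,\Xi^n/n!$, where
\[
\Xi=\int_{-\infty}^\xi\!\int_0^\eta|Q(\xi'+\eta')|\,d\eta'd\xi'=\int_0^\eta S_V(e^{\xi+\eta'})\,d\eta'\le\|V\|_1(r-\sqrt{rs}).
\]
This proves \eqref{eq:K} and the analytic dependence on $V$.

Suppose $V\in C_c^\infty(0,\infty)$. Then $K$ is smooth and vanishes when $\xi$ is sufficiently negative. In the variables $x,y$ it satisfies
\[
K_{xx}-K_{yy}+(e^{2x}-e^{2y}-Q(x))K=0,\qquad 2\frac d{dx}K(x,x)=Q(x).
\]
Two integrations by parts show that $\phi(x)=J_\nu(e^x)+\int_{-\infty}^xK(x,y)J_\nu(e^y)\,dy$ solves $\phi''+(e^{2x}-Q)\phi=\nu^2\phi$. This is the equation for $r^{d/2-1}u_\ell$, and $\phi=J_\nu(r)$ for small $r$. Hence \eqref{eq:TRANS} holds.

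The general case follows by approximating $V$ in $L^1$. The right side of \eqref{eq:TRANS} converges by \eqref{eq:K} and dominated convergence. The left side converges because $u_\ell$ is a fixed multiple of $r^\ell g(r)$, where $g$ solves the Volterra equation
\[
g(r)=1+\frac1{2\nu}\int_0^r\big(1-(s/r)^{2\nu}\big)\,s\,(V(s)-1)\,g(s)\,ds .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:A2}
For $t\ge0$ let $\fn_t$ be the measure $\delta_1-t(1-y^2)^{-1/2}J_1(t\sqrt{1-y^2})\,dy$ on $(0,1]$. Its total variation is at most $1+2t$, and
\[
j_0\big(\sqrt{r^2+t^2}\big)=\int j_0(yr)\,y^{d-1}\,d\fn_t(y),\qquad r\ge0 .
\]
\end{lemma}
\begin{proof}
The bound follows from $|J_1|\le1$. The function
\[
g(u)=j_0(\sqrt u)=\sum_{k\ge0}\frac{\Gamma(d/2)(-u/4)^k}{k!\,\Gamma(k+d/2)}
\]
is entire. Comparing coefficients by means of the Beta integral, we find for $n\ge1$
\[
g^{(n)}(u)=\frac{2(-1/4)^n}{(n-1)!}\int_0^1g(uy^2)(1-y^2)^{n-1}y^{d-1}\,dy .
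\]
We insert this in the Taylor series of $g(r^2+t^2)$ about $r^2$. The sum over $n\ge1$ of $2(-t^2/4)^n(1-y^2)^{n-1}/(n!(n-1)!)$ equals $-t(1-y^2)^{-1/2}J_1(t\sqrt{1-y^2})$, which proves the formula.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ag} S. Agmon, \emph{Spectral properties of Schr\"odinger operators and scattering theory}, Ann. Scuola Norm. Sup. Pisa Cl. Sci., 2 (1975), pp.~151--218.
\bibitem{BR} H. Baers and A. R\"uland, \emph{On the transfer of stability from the local to the fractional anisotropic Calder\'on problem with exterior measurements}, arXiv:2604.10749.
\bibitem{BILL} D. Burago, S. Ivanov, M. Lassas, and J. Lu, \emph{Quantitative stability of Gel'fand's inverse boundary problem}, arXiv:2012.04435.
\bibitem{CS} K. Chadan and P. C. Sabatier, \emph{Inverse Problems in Quantum Scattering Theory}, 2nd ed., Springer, 1989.
\bibitem{Da} I. Daubechies, \emph{Orthonormal bases of compactly supported wavelets}, Comm. Pure Appl. Math., 41 (1988), pp.~909--996.
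\bibitem{DHM} R. DeVore, R. Howard, and C. Micchelli, \emph{Optimal nonlinear approximation}, Manuscripta Math., 63 (1989), pp.~469--478.
\bibitem{ER} G. Eskin and J. Ralston, \emph{Inverse scattering problem for the Schr\"odinger equation with magnetic potential at a fixed energy}, Comm. Math. Phys., 173 (1995), pp.~199--224.
\bibitem{Fa} L. D. Faddeev, \emph{Inverse problem of quantum scattering theory II}, J. Soviet Math., 5 (1976), pp.~334--396.
\bibitem{GN} P. G. Grinevich and R. G. Novikov, \emph{Transparent potentials at fixed energy in dimension two. Fixed-energy dispersion relations for the fast decaying potentials}, Comm. Math. Phys., 174 (1995), pp.~409--446.
\bibitem{HH} P. H\"ahner and T. Hohage, \emph{New stability estimates for the inverse acoustic inhomogeneous medium problem and applications}, SIAM J. Math. Anal., 33 (2001), pp.~670--685.
\bibitem{Is} M. I. Isaev, \emph{Exponential instability in the inverse scattering problem on the energy interval}, Funct. Anal. Appl., 47 (2013), pp.~187--194.
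\bibitem{IN} M. I. Isaev and R. G. Novikov, \emph{New global stability estimates for monochromatic inverse acoustic scattering}, SIAM J. Math. Anal., 45 (2013), pp.~1495--1504.
\bibitem{KRS} H. Koch, A. R\"uland, and M. Salo, \emph{On instability mechanisms for inverse problems}, Ars Inven. Anal. (2021), Paper No.~7; revised 2025, arXiv:2012.01855.
\bibitem{Ma} N. Mandache, \emph{Exponential instability in an inverse problem for the Schr\"odinger equation}, Inverse Problems, 17 (2001), pp.~1435--1444.
\bibitem{No88} R. G. Novikov, \emph{Multidimensional inverse spectral problem for the equation $-\Delta\psi+(v(x)-Eu(x))\psi=0$}, Funct. Anal. Appl., 22 (1988), pp.~263--272.
\bibitem{No94} R. G. Novikov, \emph{The inverse scattering problem at fixed energy for the three-dimensional Schr\"odinger equation with an exponentially decreasing potential}, Comm. Math. Phys., 161 (1994), pp.~569--595.
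\bibitem{No05} R. G. Novikov, \emph{The $\bar\partial$-approach to approximate inverse scattering at fixed energy in three dimensions}, Int. Math. Res. Pap. (2005), pp.~287--349.
\bibitem{No11} R. G. Novikov, \emph{New global stability estimates for the Gel'fand--Calder\'on inverse problem}, Inverse Problems, 27 (2011), 015001.
\bibitem{QXZ} D. Qiu, X. Xu, and Y. Zhao, \emph{Uniqueness and stability for inverse potential scattering with multiple wavenumbers}, arXiv:2610.14978.
\bibitem{Sa66} P. C. Sabatier, \emph{Asymptotic properties of the potentials in the inverse-scattering problem at fixed energy}, J. Math. Phys., 7 (1966), pp.~1515--1531.
\bibitem{Sa72} P. C. Sabatier, \emph{Complete solution of the inverse scattering problem at fixed energy}, J. Math. Phys., 13 (1972), pp.~675--699.
\bibitem{St} P. Stefanov, \emph{Stability of the inverse problem in potential scattering at fixed energy}, Ann. Inst. Fourier, 40 (1990), pp.~867--884.
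\bibitem{SU} J. Sylvester and G. Uhlmann, \emph{A global uniqueness theorem for an inverse boundary value problem}, Ann. of Math., 125 (1987), pp.~153--169.
\bibitem{Tr} L. N. Trefethen, \emph{Quantifying the ill-conditioning of analytic continuation}, BIT, 60 (2020), pp.~901--915.
\bibitem{UV} G. Uhlmann and A. Vasy, \emph{Fixed energy inverse problem for exponentially decreasing potentials}, Methods Appl. Anal., 9 (2002), pp.~239--247.
\bibitem{Wa} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.
\bibitem{ZZ} H. Zhao and Y. Zhong, \emph{Instability of an inverse problem for the stationary radiative transport near the diffusion limit}, SIAM J. Math. Anal., 51 (2019), pp.~3750--3768.
\end{thebibliography}

\end{document}
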